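\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[left=1.0in,right=1.0in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\fm{\mathfrak m}
\def\ii{\mathfrak i}
\def\Ku{\mathcal{K}u}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\Knum{K_{\mathrm{num}}}
\def\onto{\twoheadrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\rk}{rk}
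\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tw}[1]{\langle#1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Stability conditions, one variable at a time]{Stability conditions on Kuznetsov components,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bayer, Lahoz, Macr\`i and Stellari that the Kuznetsov components of cubic fourfolds, and of Fano threefolds of Picard rank one, carry Bridgeland stability conditions.
For cubics, the proof is an elementary induction on the number of variables, carried out on graded matrix factorizations.
It works in every dimension and every characteristic, and gives the support property on the full numerical Grothendieck group.
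\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results}
Let $X$ be a smooth Fano variety over an algebraically closed field $k$.
Its Kuznetsov component $\Ku(X)\subset\Db(X)$ is the right orthogonal of a distinguished exceptional collection.
For a cubic hypersurface $X\subset\P^{n-1}$ with $n\ge4$, it is
\[
\Ku(X)=\langle\cO_X,\cO_X(1),\dots,\cO_X(n-4)\rangle^\perp;
\]
the collections for Fano threefolds are listed in Section~\ref{sec:3folds}.
We prove the following two statements, which contain \cite[Theorems~1.1 and~1.2]{BLMS}.

\begin{Thm}\label{thm:main1}
Let $X$ be a Fano threefold of Picard rank one.
If $X$ has index one and genus $7$ or $9$, assume that the characteristic of $k$ is zero or sufficiently large.
Then there is a Bridgeland stability condition on $\Ku(X)$ with respect to the lattice $\Knum(\Ku(X))$.
\end{Thm}

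\begin{Thm}\label{thm:main2}
Let $X$ be a smooth cubic fourfold, or more generally a smooth cubic hypersurface of dimension at least two, in any characteristic.
Then there is a Bridgeland stability condition on $\Ku(X)$ with respect to the lattice $\Knum(\Ku(X))$.
\end{Thm}

Our main contribution is the proof of Theorem~\ref{thm:main2}.
Apart from generalities on t-structures and numerical Grothendieck groups, it quotes two results: Orlov's description of $\Ku(X)$ by matrix factorizations \cite{Orlov}, and Bridgeland's chain criterion for Harder-Narasimhan filtrations \cite{Bri}.

\subsection*{Background and motivation}
The theory of moduli spaces of objects in $\Ku(X)$ starts from these existence theorems; for cubic fourfolds, it leads to locally complete families of polarized hyperk\"ahler varieties \cite{BLMNPS}.
For a hypersurface, Toda \cite{Toda:MF} proposed an explicit central charge, which only records the degrees of the generators of a matrix factorization.
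These degrees do not change when a variable is set to zero.
This suggests building the stability condition from the polynomial ring in no variables, where the category is semisimple.

\subsection*{Prior work}
Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} tilt twice, prove that the second tilt carries a weak stability condition, and then transfer Harder-Narasimhan filtrations and the support property to $\Ku(X)$.
Before this can be applied to a cubic fourfold, they embed $\Ku(X)$ into the derived category of Clifford modules on $\P^3$, by means of a conic fibration and a sequence of mutations, and they prove a sharp Bogomolov inequality for such modules.
This part of their work requires characteristic different from two.

Over $\C$, two further proofs of Theorem~\ref{thm:main2} appeared after Li's construction of stability conditions on all smooth projective varieties \cite{Li}.
Wu \cite{Wu} treats hypersurfaces of degree $3$, $4$ and $6$, starting from stability conditions on products of elliptic curves.
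Aravena, Liu and Tevelev \cite{ALT} treat all degrees, by constructing stability conditions on tensor products of dg categories of quiver representations.
Both then reach Fermat hypersurfaces through a finite group action, write the given equation as a sum of powers of linear forms, and descend along hyperplane sections.
These two papers are the closest to ours.
They cover many more degrees than we do, and their stability conditions have the Gepner symmetry, which had been obtained for various cubics of small dimension in \cite{Toda:MF,Toda:OK,LiuP}.
Their route is not available for cubics in characteristic three, a case included in \cite{BLMS}, because there a sum of cubes is a cube.

\subsection*{Approach}
We go up from a hyperplane section instead of down to it, so that no auxiliary hypersurface, and no previously constructed stability condition, is needed.
The category of matrix factorizations of a cubic form has an autoequivalence $\tw1$ whose cube is the shift.
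We look for a t-structure whose translates under $\tw1$ are nested, and cut the category into slices with central charges in sectors of angle $\pi/3$.
Given one for a hyperplane section, elementary modifications lift it to a t-structure whose sectors have angle $2\pi/3$ (Proposition~\ref{prop:lift}).
A single tilt brings the angle back to $\pi/3$ (Proposition~\ref{prop:sharpen}), and this closes the induction.
Semistable objects only appear at the end, through a simple criterion (Proposition~\ref{prop:criterion}).

For Fano threefolds the simplification is more modest.
We keep tilt-stability \cite{BMT,BMS}, and hearts of the kind used in \cite{BLMS}.
However, we restrict \emph{two} of them to $\Ku(X)$, and then the same criterion applies at once.
This replaces the weak stability condition on the second tilt \cite[Proposition~2.15]{BLMS}, the duality theory behind it, and all of \cite[Section~5]{BLMS}.
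One tilt-stability condition serves for all threefolds, and no walls have to be analyzed.

Several ideas are borrowed.
The elementary modifications are modeled on Langton's \cite{Langton}.
Extending a t-structure by one dimension and then tilting is the pattern of \cite{AP,LiuY}, and our tilt is a coarse form of an argument in Bridgeland's deformation theorem \cite[Section~7]{Bri}.
The triangle \eqref{eq:counit} is the one that governs the descent in \cite{Wu}.
Nested aisles with a support estimate on each slice, obtained by varying the second tilt, are used for the quintic threefold in \cite{OAI}.
The passage from bounds on Hom-spaces to the full support property follows \cite{HLR,Cheng}.

Sections~\ref{sec:MF}--\ref{sec:4folds}, on cubics, can be read independently of Section~\ref{sec:3folds}.

\subsection*{Base field}
Throughout, $k$ is algebraically closed of arbitrary characteristic.
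The restriction in genus $7$ and $9$ has the same origin as in \cite{BLMS}: in these cases we use Kuznetsov's identification of $\Ku(X)$ with the derived category of a curve.

\section{Review on Bridgeland stability}\label{sec:review}

In this section we fix our terminology, and prove the criterion from which both theorems will be deduced.

\subsection*{Stability conditions}
Let $\cD$ be a triangulated category, $v\colon K(\cD)\onto\Lambda$ a surjection onto a lattice of finite rank, and $\|\cdot\|$ a norm on $\Lambda\otimes\R$.
For a homomorphism $Z\colon\Lambda\to\C$, we abbreviate $Z(v(E))$ to $Z(E)$.
We say that a subcategory \emph{has phases in} an interval $I$ if each of its non-zero objects $E$ satisfies $Z(E)\in\R_{>0}\,e^{\ii\pi\phi}$ for some $\phi\in I$.

\begin{Def}[{\cite{Bri}}]
A \emph{stability condition} with respect to $\Lambda$ is a pair $(\cA,Z)$, where $\cA$ is the heart of a bounded t-structure, such that:
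\begin{enumerate}[{\rm (a)}]
\item $\cA$ has phases in $(0,1]$. A non-zero object of $\cA$ is then called \emph{semistable} if it has no subobject of larger phase.
\item Every object of $\cA$ has a Harder-Narasimhan (HN) filtration.
\item (Support property) There is a constant $C$ with $\|v(E)\|\le C\abs{Z(E)}$ for all semistable $E$.
\end{enumerate}
\end{Def}

By \cite[Lemma~A.4]{BMS}, (c) is equivalent to the formulation by quadratic forms used in \cite{BLMS}.
We will take for $\Lambda$ the quotient $\Knum(\Ku(X))$ of $K(\Ku(X))$ by the kernel of the Euler form $\chi$.
It is a subgroup of $\Knum(X)$, and hence a lattice of finite rank.
To pass estimates to extensions, we use that complex numbers $z_j$ lying in a common closed sector of angle at most $2\pi/3$ satisfy
\begin{equation}\label{eq:sector}
\textstyle\sum_j\abs{z_j}\le2\,\bigl|\sum_jz_j\bigr|.
\end{equation}

Recall that a t-structure is determined by its \emph{aisle} $\cU$, the subcategory of objects with cohomology in degrees $\le0$.
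Every $E$ has a unique truncation triangle $E'\to E\to E''$ with $E'\in\cU$ and $\Hom(\cU,E'')=0$.
If $(\cT,\cF)$ is a torsion pair in the heart of a bounded t-structure, then $\{E\in\cU: H^0(E)\in\cT\}$ is the aisle of another bounded t-structure, the \emph{tilt}, whose heart is the extension closure $\langle\cF[1],\cT\rangle$; see \cite{HRS}.

\subsection*{A criterion}

\begin{Prop}\label{prop:criterion}
Let $\cA\subset\cD$ be the heart of a bounded t-structure, $(\cT,\cF)$ a torsion pair in $\cA$, and $0<\theta<1$. Assume that
\begin{enumerate}[{\rm (a)}]
\item the subgroups $Z(\Lambda)\subset\C$ and $\Im Z(\Lambda)\subset\R$ are discrete;
\item $\cF$ has phases in $(0,\theta]$, and $\cT$ has phases in $(\theta,1]$;
\item there is a constant $C$ with $\|v(E)\|\le C\abs{Z(E)}$ for all $E$ in $\cT$ or in $\cF$.
\end{enumerate}
Then $(\cA,Z)$ is a stability condition.
\end{Prop}

\begin{proof}
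By (b), $\cA$ has phases in $(0,1]$, and an object lying in neither $\cT$ nor $\cF$ is destabilized by its torsion part.
Thus (c) gives the support property.

By \cite[Proposition~2.4]{Bri}, HN filtrations exist provided that there is no infinite chain $E_1\supset E_2\supset\cdots$ with strictly increasing phases, and no infinite chain $E_1\onto E_2\onto\cdots$ with strictly decreasing phases.
In either chain $\Im Z(E_j)$ is non-increasing, so by (a) we may assume that it is constant.
In the first case, $Z(E_2)-Z(E_1)$ is then a positive real number, and the phase does not increase.

In the second case, the kernels $N_j$ of $E_1\onto E_j$ increase strictly and have real central charge, so $Z(N_j)\to-\infty$ by (a).
Since $\Im Z$ is positive on non-zero objects of $\cF$, each $N_j$ lies in $\cT$, and hence in the torsion part $T$ of $E_1$.
Now $T/N_j\in\cT$, while the argument of $Z(T)-Z(N_j)$ tends to zero. This contradicts (b).
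\end{proof}

\section{Fano threefolds}\label{sec:3folds}

The goal of this section is to prove Theorem~\ref{thm:main1}.

\subsection*{Review}
Let $X$ be a Fano threefold of Picard rank one.
Then $\mathrm{Pic}(X)=\Z H$ with $H$ ample, and $\chi(\cO_X)=1$; see \cite{SB,KT} for positive characteristic.
The index $i_X$ is defined by $K_X=-i_XH$.
When $i_X=1$, the genus $g$ is defined by $H^3=2g-2$, and $2\le g\le12$, $g\ne11$.
The categories in Theorem~\ref{thm:main1} are defined as follows; see \cite{Kuz:Fano} and \cite[Section~6]{BLMS}.
\begin{enumerate}[{\rm (I)}]
\item If $i_X\ge2$, or if $i_X=1$ and $g\le5$, then $\Ku(X)=\langle\cO_X,\dots,\cO_X(i_X-1)\rangle^\perp$.
\item If $i_X=1$ and $g\in\{6,8,10,12\}$, then $\Ku(X)=\langle\cE,\cO_X\rangle^\perp$.
Here $\cE$ is the Mukai bundle (see also \cite{BKM}): an exceptional slope-stable bundle of rank two with $c_1(\cE)=-H$, $H\ch_2(\cE)=\frac g2-2$ and $H^\bullet(X,\cE)=0$.
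\item If $i_X=1$ and $g=7$ or $9$, then $\Ku(X)$ is the orthogonal of $\cO_X$ and of an exceptional bundle of rank $5$ or $3$.
In characteristic zero, and hence in sufficiently large characteristic, it is equivalent to the derived category of a smooth projective curve \cite[Sections~6.2 and~6.3]{Kuz:Hyperplane}.
\end{enumerate}

We use the coordinates
\[
(r,c,e)=\Bigl(\ch_0,\ \frac{H^2\ch_1}{H^3},\ \frac{H\ch_2}{H^3}\Bigr)\in\Z\times\Z\times\tfrac1{2H^3}\Z,
\]
and the slope $\mu=c/r$.
Slope-semistable torsion-free sheaves satisfy the classical Bogomolov inequality $c^2\ge2re$.
This remains true in positive characteristic.
Indeed, $H^0(X,\Omega_X^j(-m))=0$ for $m>0$ and $j<3$ by \cite[Theorem~B]{KT}, so $\Omega_X$ has no subsheaf of positive slope.
Semistable sheaves are then strongly semistable \cite[Theorem~2.1]{MR}, and the inequality holds for those by \cite[Theorem~3.2]{Langer}.

\subsection*{Tilt-stability}
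Fix $\epsilon=10^{-3}$.
Let $\cB$ be the tilt of $\Coh(X)$ at the slope $\epsilon$: it consists of the two-term complexes $F$ such that $H^{-1}(F)$ is torsion-free with all HN slopes $\le\epsilon$, and $H^0(F)$ has all HN slopes $>\epsilon$, torsion sheaves having slope $+\infty$. Set
\[
p=c-\epsilon r,\qquad d=e-\epsilon c,\qquad \nu=d/p,
\]
with $\nu=+\infty$ when $p=0$.
A non-zero object of $\cB$ is \emph{$\nu$-semistable} if no non-zero subobject has larger $\nu$.
This is tilt-stability with parameters $\alpha=\beta=\epsilon$.

\begin{Thm}[{\cite[Sections~3.2, 7.3 and~7.4]{BMT}, \cite[Theorem~3.5 and Corollary~3.11]{BMS}}]\label{thm:tilt}
\leavevmode
\begin{enumerate}[{\rm (a)}]
\item For $F\in\cB$ we have $p(F)\ge0$. If $p(F)=0$, then $d(F)\ge0$, with equality only for sheaves of finite length.
\item Objects of $\cB$ have HN filtrations with respect to $\nu$.
\item Every $\nu$-semistable object satisfies $c^2\ge2re$; equivalently,
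\begin{equation}\label{eq:BG}
2rd+\epsilon^2r^2\le p^2.
\end{equation}
\item The objects $\cO_X(m)$ for $m\ge1$, and $\cO_X(m)[1]$ for $m\le0$, are $\nu$-semistable.
\end{enumerate}
\end{Thm}

These references work over $\C$. As in \cite{BLMS}, we use that their proofs depend on the base field only through the classical Bogomolov inequality.

\subsection*{The Mukai bundle}
In this subsection $X$ is as in case (II).
The first lemma is a special case of known results on numerically flat sheaves. We give a direct proof, using Mumford's method of deducing vanishing theorems from the Bogomolov inequality.

\begin{Lem}\label{lem:flat}
If $N\ne0$ is a slope-semistable torsion-free sheaf with $c(N)=e(N)=0$, then $\Hom(N,\cO_X)\ne0$.
\end{Lem}

\begin{proof}
The Jordan-H\"older factors of $N$ and their double duals have $e\le0$ by the Bogomolov inequality.
As $e$ is additive and does not decrease under double duals, they all have $e=0$.
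So we may assume that $N$ is stable and reflexive.
Then $\mathcal Ext^1(N,\cO_X)$ has finite length $\ell$, the dual $N^\vee$ satisfies the same assumptions as $N$, and Riemann-Roch gives $\chi(N)+\chi(N^\vee)=2r(N)+\ell>0$.
If $N$ or $N^\vee$ has a non-zero section, then $N\cong\cO_X$ by stability.
It is therefore enough to show that $H^2(X,N)=0$ for every such $N$.

Otherwise, Serre duality gives a non-split extension $0\to\cO_X(-1)\to M\to N\to0$.
Since $(r,c,e)(M)=(r(N)+1,-1,\frac12)$ violates the Bogomolov inequality, $M$ has a destabilizing subsheaf $M'$, and $c(M')\ge0$ by integrality.
Hence $M'\cap\cO_X(-1)=0$, and by stability $M'$ embeds into $N$ with quotient of dimension at most one.
The extension splits over $M'$, and $\Ext^1(N/M',\cO_X(-1))=0$. So it splits, a contradiction.
\end{proof}

The next lemma plays the role of \cite[Lemma~6.11]{BLMS}.

\begin{Lem}\label{lem:Mukai}
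The objects $\cE^\vee\cong\cE(1)$ and $\cE[1]$ of $\cB$ are $\nu$-semistable, with $\nu(\cE^\vee)>\frac1{20}$ and $\nu(\cE[1])<0$.
\end{Lem}

\begin{proof}
Put $e_0=e(\cE)=\frac{g-4}{4(g-1)}$, so that $\frac1{10}\le e_0\le\frac2{11}$. The inequalities follow from
\[
(p,d)(\cE^\vee)=(1-2\epsilon,\ e_0-\epsilon),\qquad (p,d)(\cE[1])=(1+2\epsilon,\ -e_0-\epsilon).
\]
For both objects we have $p/(2\abs\nu)<6$.
Note also that a sheaf $T\in\cB$ has $c(T)\ge0$, with equality only if $\dim T\le1$.

Suppose that $\cE^\vee$ is not semistable. Let $A$ be its first HN factor and $Q=\cE^\vee/A$.
With $N=H^{-1}(Q)$ and $T=H^0(Q)$, we obtain an exact sequence of sheaves
\[
0\to N\to A\to\cE^\vee\to T\to0.
\]
Thus $A$ is a torsion-free sheaf with HN slopes $>\epsilon$; in particular $c(A)\ge1$ and $p(A)>0$.
It follows that $p(Q)>0$ and $\nu(Q)<\nu(\cE^\vee)<\nu(A)$.
By \eqref{eq:BG}, $r(A)\le p(A)/(2\nu(A))<6$.
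So every subsheaf of $N$ has $c\le5\epsilon$, that is, $c\le0$.
Now $1=c(A)-c(N)+c(T)$ forces $c(N)=c(T)=0$.
Hence $\dim T\le1$ and $p(Q)=\epsilon\,r(N)$, and $N$ is non-zero and slope-semistable.
We get $e(T)\ge0\ge e(N)$ and
\[
e(T)-e(N)=\nu(Q)\,p(Q)<5\epsilon<\tfrac1{44}\le\tfrac1{2H^3}.
\]
Therefore $e(N)=0$, and $T$ has finite length.
From $\Ext^1(\cE^\vee,\cO_X)=H^1(X,\cE)=0$ and $\Ext^2(T,\cO_X)=0$ we deduce $\Ext^1(A/N,\cO_X)=0$.
So the non-zero map $N\to\cO_X$ of Lemma~\ref{lem:flat} extends to $A$, whose HN slopes are positive. This is a contradiction.

Now let $Q$ be the last HN factor of $\cE[1]$, and let $A$ be the kernel of $\cE[1]\onto Q$.
Then $\nu(Q)\le\nu(\cE[1])<0$, and $Q=M[1]$ for a torsion-free sheaf $M$ in an exact sequence
\[
0\to N\to\cE\to M\to T\to0,\qquad N=H^{-1}(A),\quad T=H^0(A).
\]
By \eqref{eq:BG}, $r(M)\le p(Q)/(2\abs{\nu(Q)})<6$, so $c(M)\le0$ as before.
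If $c(M)=0$, then Theorem~\ref{thm:tilt}(c) gives $d(Q)=-e(M)\ge0$, contrary to $\nu(Q)<0$.
Hence $c(M)\le-1$, and so $c(N)\ge c(T)\ge0$.
As $\cE$ is stable of negative slope, $N=0$ and $\dim T\le1$.
Then $\Ext^1(T,\cE)=0$, so $T$ is a summand of $M$, and must vanish. Thus $A=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main1}}
In case (III) we take coherent sheaves on the curve, with $Z=-\deg+\ii\rk$.
In cases (I) and (II) we replace $\Ku(X)$ by the equivalent category $\cK=\Ku(X)\otimes\cO_X(1)$.
It is the right orthogonal of
\[
\cG=\{\cO_X(1),\dots,\cO_X(i_X)\},\qquad\text{respectively}\qquad\cG=\{\cE^\vee,\cO_X(1)\}.
\]
Put $s=\frac1{20}$, and note that $d/p=\frac{m(m-2\epsilon)}{2(m-\epsilon)}$ on $\cO_X(m)$.
By Theorem~\ref{thm:tilt}(d) and Lemma~\ref{lem:Mukai}, for each $G\in\cG$ the objects $G$ and $G\otimes\omega_X[1]$ are $\nu$-semistable in $\cB$, with
\begin{equation}\label{eq:gap}
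\nu(G\otimes\omega_X[1])\le0<s<\nu(G).
\end{equation}

\smallskip\noindent\emph{Step 1: two t-structures on $\cK$.}
Let $\cB(I)$ be the extension closure of the $\nu$-semistable objects with $\nu\in I$.
For $t\in\{0,s\}$, consider the tilt $\cA_t=\langle\cB(-\infty,t][1],\cB(t,+\infty]\rangle$ of $\cB$.
By \eqref{eq:gap}, it contains $G$ and $G\otimes\omega_X[2]$.
We check that its t-structure restricts to $\cK$, by the argument of \cite{vdB,BMMS} and \cite[Section~4]{BLMS}.
If $F'\to F\to F''$ is the truncation triangle of $F\in\cK$, then
\[
\Hom(G,F''[j])\cong\Hom(G,F'[j+1])\cong\Hom(F',G\otimes\omega_X[2-j])^\vee.
\]
The first space vanishes for $j\le0$, and the last one for $j\ge1$. So $F',F''\in\cK$.

\smallskip\noindent\emph{Step 2: the torsion pair.}
Define
\[
\cA=\cK\cap\cA_0,\qquad \cT=\cK\cap\langle\cB(-\infty,0][1],\cB(s,+\infty]\rangle,\qquad\cF=\cK\cap\cB(0,s].
\]
By Theorem~\ref{thm:tilt}(b), each $F\in\cA$ has a quotient in $\cB(0,s]$ with kernel in $\langle\cB(-\infty,0][1],\cB(s,+\infty]\rangle$.
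This sequence is the truncation triangle of $F$ for $\cA_s$, so by Step~1 its terms lie in $\cK$.
Hence $(\cT,\cF)$ is a torsion pair in the heart $\cA$.

Set $Z=(sp-d)+\ii\,d$.
The semistable factors of an object of $\cF$ have phases in $(0,\frac12]$.
The factors of an object of $\cT$, which are semistable objects or their shifts, have phases in $(\frac12,1]$, except for sheaves of finite length, on which $Z$ vanishes.
A non-zero object of $\cK$ is not a sheaf of finite length, as it receives no map from $\cO_X(1)$.
So condition (b) of Proposition~\ref{prop:criterion} holds with $\theta=\frac12$.

\smallskip\noindent\emph{Step 3: the lattice.}
The map $(r,c,e)$ is determined by the Hilbert polynomial, so it is defined on $\Knum(\cK)$.
If it vanishes on a class $w$, then Riemann-Roch gives $\chi(F,w)=r(F)\ch_3(w)$ for all $F$; taking $F=\cO_X(1)$ shows $\ch_3(w)=0$, and so $w=0$.
Therefore $\abs r+\abs p+\abs d$ is a norm on $\Knum(\cK)\otimes\R$.
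Condition (a) holds because $Z$ takes values in $\Q+\ii\,\Q$.
Finally, \eqref{eq:BG} implies $\abs r\le\epsilon^{-1}\abs p+2\epsilon^{-2}\abs d$, so the norm is bounded by a fixed multiple of $\abs Z$ on $\nu$-semistable objects.
Summing over the factors and using \eqref{eq:sector} gives condition (c).
Proposition~\ref{prop:criterion} concludes the proof.\qed

\section{Matrix factorizations of cubic forms}\label{sec:MF}

In this section we recall graded matrix factorizations, in a notation adapted to cubics, and describe their restriction to a hyperplane.

\subsection*{Review}
Let $R=k[x_1,\dots,x_n]$ with $n\ge0$, graded by $\deg x_j=2$, and let $\fm=(x_1,\dots,x_n)$.
Let $W\in R$ be a cubic form, which thus has degree $6$. It may be singular, or zero.

\begin{Def}
A \emph{factorization} of $W$ is a finitely generated graded free $R$-module $E$, with an $R$-linear endomorphism $\delta$ of degree $3$ such that $\delta^2=W$.
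The category $\MF(W)$ has factorizations as objects. Its morphisms are the $R$-linear maps of degree zero commuting with $\delta$, modulo the maps $\delta h+h\delta$ with $h$ of degree $-3$.
\end{Def}

Separating $E$ into its even and odd parts identifies $\MF(W)$ with the usual homotopy category of graded matrix factorizations.
We write $E\tw j$ for $E$ with the grading $E\tw j^a=E^{a+j}$.
The category is triangulated just as a homotopy category of complexes: $E[1]=(E\tw3,-\delta)$, and short exact sequences of factorizations give exact triangles.
Changing the sign of the odd part shows $(E,\delta)\cong(E,-\delta)$. Hence $\tw1$ is an exact autoequivalence with
\[
E\tw3\cong E[1].
\]
The graded module $\Hom_R(E,F)$ has the differential $f\mapsto\delta f-(-1)^{\deg f}f\delta$, and its cohomology in degree $3j$ is $\Hom(E,F[j])$.
This differential still makes sense when $F$ is not free.

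\begin{Thm}[{\cite[Theorem~3.11]{Orlov}}]\label{thm:Orlov}
If $W$ defines a smooth cubic $X\subset\P^{n-1}$ with $n\ge4$, then $\MF(W)$ is equivalent to $\Ku(X)$.
\end{Thm}

Orlov works over an arbitrary field, and states the result as $\Db(X)=\langle\cO_X(4-n),\dots,\cO_X,\MF(W)\rangle$. Serre duality and a twist by $\cO_X(-1)$ give the form above.

The fiber $\overline E=E/\fm E$ is a graded vector space on which $\delta^2=0$. With $\zeta=e^{\ii\pi/3}$, we set
\[
Z(E)=\sum_j\zeta^j\dim H^{-j}(\overline E)\in\Z[\zeta],\qquad b(E)=\sum_j\dim H^j(\overline E).
\]
Up to normalization, $Z$ is the central charge of \cite{Toda:MF}.
By the long exact cohomology sequence and $\zeta^3=-1$, the function $Z$ is additive on exact triangles, and $b$ is subadditive.
Moreover $Z(E\tw1)=\zeta Z(E)$ and $b(E\tw1)=b(E)$, and $\Im Z$ takes values in $\frac{\sqrt3}2\Z$.

A factorization is \emph{minimal} if $\delta E\subset\fm E$; it then has rank $b(E)$.
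Every object is isomorphic to a minimal one.
Indeed, if $u$ is homogeneous and $\delta u\notin\fm E$, then $u$ and $\delta u$ are part of a basis and span a contractible subfactorization, by which we can divide.
By Nakayama's lemma, a homotopy equivalence between minimal factorizations is an isomorphism of modules.

\subsection*{Restriction to a hyperplane}
Let $n\ge1$ and $x=x_n$. Write $W=W'+xq$, with $W'\in R'=k[x_1,\dots,x_{n-1}]$ and $q\in R$ a quadratic form.
The exact functor
\[
\iota^*\colon\MF(W)\to\MF(W'),\qquad E\mapsto E/xE,
\]
commutes with $\tw1$, and preserves $Z$ and $b$. We need three more properties.

\begin{Lem}\label{lem:adjoint}
For each $G\in\MF(W')$ there are an object $\iota_*G\in\MF(W)$ and an exact triangle
\begin{equation}\label{eq:counit}
G\tw1\to\iota^*\iota_*G\xrightarrow{\ \pi\ }G,
\end{equation}
such that $f\mapsto\pi\circ\iota^*f$ is an isomorphism $\Hom(E,\iota_*G)\cong\Hom(\iota^*E,G)$ for all $E\in\MF(W)$.
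\end{Lem}

\begin{proof}
With $G_R=R\otimes_{R'}G$, set
\[
\iota_*G=G_R\oplus G_R\tw1,\qquad\delta(u,w)=(\delta u+xw,\ qu-\delta w).
\]
Then $\delta^2=W'+xq=W$.
The surjection $\iota_*G\to G$ given by $(u,w)\mapsto u\bmod x$ commutes with $\delta$, and its kernel is contracted by the homotopy $(xu,w)\mapsto(0,u)$.
As $E$ is free, $\Hom_R(E,\iota_*G)\to\Hom_R(E,G)=\Hom_{R'}(\iota^*E,G)$ is therefore a quasi-isomorphism.
The induced surjection $\pi\colon\iota^*\iota_*G\to G$ has kernel $(G\tw1,-\delta)\cong G\tw1$.
\end{proof}

\begin{Lem}\label{lem:Nakayama}
Let $E,F\in\MF(W)$. If $\Hom(\iota^*E,\iota^*F\tw{-2m})=0$ for all $m\ge0$, then $\Hom(E,F)=0$.
In particular, $\iota^*E\cong0$ implies $E\cong0$.
\end{Lem}

\begin{proof}
Apply $\Hom_R(E,-)$ to the twists of $0\to F\tw{-2}\xrightarrow{x}F\to F/xF\to0$.
By the assumption, all the maps $\Hom(E,F\tw{-2m-2})\to\Hom(E,F\tw{-2m})$ are surjective.
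For $m\gg0$, the module $F\tw{-2m}$ vanishes in the degrees of the generators of $E$.
\end{proof}

\begin{Lem}\label{lem:split}
Assume that $\iota^*E\cong K\oplus Q$, where $H^\bullet(\overline K)$ is concentrated in degrees $\le a$, and $H^\bullet(\overline Q)$ in degrees $>a+3$.
Then there is an exact triangle $E'\to E\to E''$ with $\iota^*E'\cong K$ and $\iota^*E''\cong Q$.
\end{Lem}

\begin{proof}
Choose $E$, $K$ and $Q$ minimal.
Then $E/xE$ is minimal, and hence isomorphic to $K\oplus Q$ as a factorization.
So $E$ has a homogeneous basis with no element of degree $a+1$, $a+2$ or $a+3$.
The submodule $E'$ spanned by the basis elements of degree $\le a$ thus contains all homogeneous elements of degree $\le a+3$, and is preserved by $\delta$.
Its reduction modulo $x$ is the submodule of $K\oplus Q$ generated in degrees $\le a$, which is $K$. Take $E''=E/E'$.
\end{proof}

\section{Lifting t-structures}\label{sec:lifting}

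The goal of this section is to construct a t-structure on $\MF(W)$ compatible with $Z$, by induction on the number of variables.

\subsection*{Result}
Given a bounded t-structure on $\cD=\MF(W)$, we write $\cD_{>0}$ for its aisle, and $\cD_{\le0}$ for the subcategory of objects $F$ with $\Hom(\cD_{>0},F)=0$. For $j\in\Z$, put
\[
\cD_{>j}=\cD_{>0}\tw j,\qquad\cD_{\le j}=\cD_{\le0}\tw j,\qquad\cD_j=\cD_{>j-1}\cap\cD_{\le j}.
\]
The subscripts should be thought of as phases, measured in units of $\frac13$. The heart is $\cA=\cD_{>0}\cap\cD_{\le3}$.

\begin{Def}\label{def:width}
Let $w\in\{1,2\}$. A bounded t-structure on $\cD$ has \emph{width $w$} if
\begin{enumerate}[{\rm (a)}]
\item $\cD_{>1}\subset\cD_{>0}$,
\item $\cD_1$ has phases in $(0,\frac w3]$, and
\item there is a constant $C$ with $b(E)\le C\abs{Z(E)}$ for all $E\in\cD_1$.
\end{enumerate}
\end{Def}

By (a), the aisles $\cD_{>j}$ are nested.
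Successive truncation therefore filters an object of $\cD_{>j}\cap\cD_{\le l}$ with factors in $\cD_l,\dots,\cD_{j+1}$, and $(\cA\cap\cD_{>1},\cD_1)$ is a torsion pair in $\cA$.
In particular, $\cD_1$ is closed under subobjects in $\cA$.
The slice $\cD_{j+1}=\cD_1\tw j$ has phases in $(\frac j3,\frac{j+w}3]$, and satisfies (c) with the same constant.

\begin{Thm}\label{thm:width}
For every cubic form $W$, there is a t-structure of width one on $\MF(W)$.
\end{Thm}

The induction step consists of the next two propositions.

\subsection*{Adding a variable}

\begin{Prop}\label{prop:lift}
If $\cD=\MF(W')$ has a t-structure of width one, then
\[
\cC_{>0}=\{E:\iota^*E\in\cD_{>0}\}
\]
is the aisle of a t-structure of width two on $\cC=\MF(W)$.
\end{Prop}

\begin{proof}
The subcategory $\cC_{>0}$ is preserved by $\tw1$, and so by $[1]$. Define
\[
\cC_{\le0}=\{F:\Hom(\cC_{>0},F)=0\},\qquad\cV=\{F\in\cC_{\le0}:\iota^*F\in\cD_{\le1}\}.
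\]
Then $\cV$ is closed under extensions, and it contains
\begin{enumerate}[{\rm (i)}]
\item the objects $\iota_*Q$ with $Q\in\cD_{\le0}$, by Lemma~\ref{lem:adjoint};
\item the objects $F$ with $\iota^*F\in\cD_{\le0}$, by Lemma~\ref{lem:Nakayama}.
\end{enumerate}
Given $E\in\cC$, we will find a morphism $E'\to E$ with $E'\in\cC_{>0}$ and with cone in $\cV$.

\smallskip\noindent\emph{Step 1: elementary modifications.}
Set $E_0=E$. Given $E_m$, let $K_m\to\iota^*E_m\to Q_m$ be the truncation triangle, with $K_m\in\cD_{>0}$ and $Q_m\in\cD_{\le0}$.
By Lemma~\ref{lem:adjoint}, its second map corresponds to a morphism $E_m\to\iota_*Q_m$, which we complete to an exact triangle
\[
E_{m+1}\to E_m\to\iota_*Q_m.
\]
The octahedral axiom for the composition $\iota^*E_m\to\iota^*\iota_*Q_m\to Q_m$, together with \eqref{eq:counit}, gives an exact triangle
\begin{equation}\label{eq:modification}
\iota^*E_{m+1}\to K_m\xrightarrow{\ f_m\ }Q_m\tw1.
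\end{equation}

\smallskip\noindent\emph{Step 2: $f_m=0$ for $m\gg0$.}
Let $\cA$ be the heart of $\cD$.
With respect to $\cA$, the object $K_m$ has cohomology in degrees $\le0$.
The object $Q_m\tw1\in\cD_{\le1}\subset\cD_{\le3}$ has cohomology in degrees $\ge0$, and $H^0_\cA(Q_m\tw1)\in\cD_1$.
Hence $f_m$ vanishes if and only if $H^0_\cA(f_m)$ does.
As $H^0_\cA(\iota^*E_{m+1})=H^0_\cA(K_{m+1})$, the triangle \eqref{eq:modification} gives an exact sequence
\[
0\to H^0_\cA(K_{m+1})\to H^0_\cA(K_m)\to I_m\to0,
\]
where $I_m$ is the image of $H^0_\cA(f_m)$.
Being a subobject of $H^0_\cA(Q_m\tw1)$, it lies in $\cD_1$; so $\Im Z(I_m)>0$ unless $f_m=0$.
On the other hand, $\cA$ has phases in $(0,1]$, so the numbers $\Im Z(H^0_\cA(K_m))$ belong to $\frac{\sqrt3}2\Z_{\ge0}$ and can drop only finitely often.
Thus there is an $m_0$ with $f_m=0$ for all $m\ge m_0$.

\smallskip\noindent\emph{Step 3: splitting.}
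For $m\ge m_0$, the triangle \eqref{eq:modification} gives $\iota^*E_{m+1}\cong K_m\oplus Q_m\tw{-2}$.
Since $Q_m\tw{-2}\in\cD_{\le0}$, we have $K_{m+1}\cong K_m$ and $Q_{m+1}\cong Q_m\tw{-2}$. Therefore
\[
\iota^*E_m\cong K_{m_0}\oplus Q_{m_0}\tw{-2(m-m_0)}\qquad\text{for all }m>m_0.
\]
The twist raises the degrees of the second summand by $2(m-m_0)$, so Lemma~\ref{lem:split} applies for $m\gg0$.
It produces a triangle $E'\to E_m\to E''$ with $E'\in\cC_{>0}$ and $\iota^*E''\in\cD_{\le0}$.
The cone of the composition $E'\to E_m\to E$ is an iterated extension of $E'',\iota_*Q_{m-1},\dots,\iota_*Q_0$, and lies in $\cV$ by (i) and (ii).

\smallskip\noindent\emph{Step 4: the width.}
We have shown that $\cC_{>0}$ is an aisle.
The t-structure is bounded, by (ii) and boundedness on $\cD$.
Uniqueness of truncation triangles gives $\cC_{\le0}=\cV$, and hence
\[
\iota^*\cC_1\subset\cD_{>0}\cap\cD_{\le2}.
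\]
So for $0\ne E\in\cC_1$, the object $\iota^*E$ has a filtration with factors in $\cD_2$ and $\cD_1$, and it is non-zero by Lemma~\ref{lem:Nakayama}.
Since $\iota^*$ preserves $Z$ and $b$, it follows that $\cC_1$ has phases in $(0,\frac23]$, and \eqref{eq:sector} gives $b(E)\le2C\abs{Z(E)}$, with $C$ the constant for $\cD_1$.
\end{proof}

\subsection*{Halving the width}

\begin{Prop}\label{prop:sharpen}
If $\cC=\MF(W)$ has a t-structure of width two, then it has one of width one.
\end{Prop}

\begin{proof}
Let $\cB$ be the heart; subobjects and quotients are taken in $\cB$.
We will cut $\cC_1$ at the phase $\frac13$, that is, according to the sign of
\[
\lambda=\Im(\zeta^{-1}Z).
\]
For $E\in\cB$, let $E^\circ\in\cC_1$ be its torsion-free quotient for the torsion pair $(\cB\cap\cC_{>1},\cC_1)$.
Since $\cC_2$ and $\cC_3$ have phases in $(\frac13,\frac43]$, we have $\lambda\ge0$ on $\cB\cap\cC_{>1}$, and so
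\begin{equation}\label{eq:saturate}
\lambda(E^\circ)\le\lambda(E).
\end{equation}
Note also that a surjection between objects of $\cC_1$ has kernel in $\cC_1$; so it strictly decreases the discrete invariant $\Im Z$, unless it is an isomorphism.

\smallskip\noindent\emph{Step 1: a torsion pair.}
Let
\[
\cF=\{F\in\cC_1:\lambda(A)\le0\text{ for all }A\subset F\},\qquad\cT=\{T\in\cB:\Hom(T,\cF)=0\}.
\]
Then $\cF$ is closed under subobjects and extensions, and has phases in $(0,\frac13]$.
Let $E\in\cB$. Its quotients in $\cF$ are quotients of $E^\circ$, so we can choose one, $E\onto F$, with $\Im Z(F)$ maximal.
If the kernel had a non-zero map to an object of $\cF$, with image $I$, then an extension of $F$ by $I$ would be a quotient of $E$ in $\cF$ with larger $\Im Z$.
So the kernel lies in $\cT$, and $(\cT,\cF)$ is a torsion pair in $\cB$.

\smallskip\noindent\emph{Step 2: $\cT\cap\cC_1$ has phases in $(\frac13,\frac23]$.}
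Suppose that $0\ne T\in\cT\cap\cC_1$ has $\lambda(T)\le0$.
Among the non-zero quotients $Q\in\cC_1$ of $T$ with $\lambda(Q)\le0$, choose one with $\Im Z(Q)$ minimal.
As $Q\notin\cF$, there is a subobject $A\subset Q$ with $\lambda(A)>0$.
By \eqref{eq:saturate}, $\lambda((Q/A)^\circ)<0$.
So $(Q/A)^\circ\in\cC_1$ is a non-zero proper quotient of $Q$, and it contradicts the choice of $Q$.

\smallskip\noindent\emph{Step 3: the tilt.}
Let $\cU=\{E\in\cC_{>0}:H^0_\cB(E)\in\cT\}$ be the aisle of the tilt.
Since $\cT$ contains $\cB\cap\cC_{>1}$, we have $\cC_{>1}\subset\cU\subset\cC_{>0}$.
Consider the bounded t-structure with aisle $\cC'_{>0}=\cU\tw{-1}$. It satisfies
\[
\cC'_{>1}=\cU\subset\cC_{>0}\subset\cC'_{>0},
\]
which gives Definition~\ref{def:width}(a).
By the same inclusions, truncating $E\in\cC'_1$ with respect to $\cC_{>0}$ gives a triangle $E'\to E\to E''$ with
\[
E'\in\cC_{>0}\cap\cC'_{\le1}=\cF,\qquad E''\in\cC'_{>0}\cap\cC_{\le0}=(\cT\cap\cC_1)\tw{-1}.
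\]
By Steps 1 and 2, both categories have phases in $(0,\frac13]$, and hence so does $\cC'_1$.
They are contained in $\cC_1$ and $\cC_0$, where $b\le C\abs Z$, so \eqref{eq:sector} gives $b(E)\le2C\abs{Z(E)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For $n=0$, every factorization is isomorphic to its cohomology, and $\MF(0)$ is the category of finite-dimensional graded vector spaces.
Let $\cD_{>0}$ consist of those concentrated in negative degrees.
Then $\cD_1$ consists of the sums of copies of $k\tw1$, on which $Z=\zeta b$; so this t-structure has width one.
Propositions~\ref{prop:lift} and~\ref{prop:sharpen} lead from $n-1$ variables to $n$.
\end{proof}

\section{Cubic fourfolds}\label{sec:4folds}

We now deduce Theorem~\ref{thm:main2}.
Let $W$ define a smooth cubic $X\subset\P^{n-1}$ with $n\ge4$; fourfolds are the case $n=6$.
We identify $\Ku(X)$ with $\cD=\MF(W)$ by Theorem~\ref{thm:Orlov}, and set $\Lambda=\Knum(\cD)$.

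\subsection*{The numerical Grothendieck group}
It remains to relate $Z$ and $b$ to the Euler form.

\begin{Lem}\label{lem:numerical}
The homomorphism $Z$ factors through $\Lambda$, and there is a constant $C$ with $\|v(F)\|\le C\,b(F)$ for all $F\in\cD$.
\end{Lem}

\begin{proof}
Let $\kappa\in\cD$ be obtained from the factorization $k$ in no variables by applying Lemma~\ref{lem:adjoint} $n$ times.
Then $\Hom(E,\kappa\tw j)\cong H^{-j}(\overline E)^\vee$ for all $j$. The first claim follows, since
\[
Z(E)=\chi(E,\kappa)+\zeta\,\chi(E,\kappa\tw1)+\zeta^2\chi(E,\kappa\tw2).
\]

For the second, let $E$ and $F$ be minimal.
Differentiating the matrix identity $\delta^2=W$ shows that each $\partial W/\partial x_j$ acts null-homotopically on $F$.
So does $W$, by the homotopy that equals $\delta$ on the even part and zero on the odd part.
As $X$ is smooth, the ideal generated by $W$ and its derivatives contains $x_1^N,\dots,x_n^N$ for some $N$.
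These elements therefore act null-homotopically, through $R$-linear homotopies, on $L=\Hom_R(E,F)$, which is a free module of rank $b(E)b(F)$.

Let $L_j=L/(x_1^N,\dots,x_j^N)L$.
Multiplication by $x_j^N$ is injective on $L_{j-1}$, with cokernel $L_j$, and is zero on cohomology.
Hence $H^\bullet(L_{j-1})$ injects into $H^\bullet(L_j)$, and
\[
\abs{\chi(E,F)}\le\dim H^\bullet(L)\le\dim L_n=N^n\,b(E)\,b(F).
\]
Now choose objects $E_1,\dots,E_l$ whose classes generate $\Lambda$.
Then $\sum_j\abs{\chi(E_j,-)}$ is a norm on $\Lambda\otimes\R$, and we have just bounded it by a multiple of $b$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main2}}
By Theorem~\ref{thm:width}, there is a t-structure of width one on $\cD$; let $\cA$ be its heart.
We apply Proposition~\ref{prop:criterion} to the torsion pair $(\cT,\cF)=(\cA\cap\cD_{>1},\cD_1)$, with $\theta=\frac13$.
By Lemma~\ref{lem:numerical}, $Z$ is defined on $\Lambda$, and condition (a) holds because $Z(\Lambda)\subset\Z[\zeta]$.
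The category $\cF$ has phases in $(0,\frac13]$.
Objects of $\cT$ have a filtration with factors in $\cD_3$ and $\cD_2$, so $\cT$ has phases in $(\frac13,1]$. This is condition (b).
By Definition~\ref{def:width}(c) and \eqref{eq:sector}, the function $b$ is bounded by a multiple of $\abs Z$ on both $\cF$ and $\cT$, and Lemma~\ref{lem:numerical} turns this into condition (c).
Thus $(\cA,Z)$ is a stability condition on $\Ku(X)$ with respect to $\Knum(\Ku(X))$.\qed

\begin{Rem}
Rotating the phases of $(\cA,Z)$ by $\frac13$ gives the heart $\langle\cF[1],\cT\rangle=\cD_{>1}\cap\cD_{\le4}=\cA\tw1$, with central charge $\zeta^{-1}Z$.
This pair is also the image of $(\cA,Z)$ under $\tw1$.
So $\tw1$ preserves semistability and raises phases by $\frac13$, and the usual grading shift $\tw2$ raises them by $\frac23$.
The stability condition is therefore of Gepner type in the sense of \cite{Toda:MF}, like those constructed over $\C$ in \cite{Wu,ALT}.
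We do not compare it with the stability conditions obtained from conic fibrations in \cite{BLMS}.
\end{Rem}

\end{document}
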